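\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathcal N}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\ord}{ord}
\renewcommand{\Re}{\operatorname{Re}}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Isoresonant planar obstacles and determinants]{Isoresonant planar obstacles and boundedness of the determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider smooth obstacles in the plane, with any number of components and with the Dirichlet or the Neumann boundary condition. We show that the resonances determine the scattering phase, and that every family of isoresonant obstacles is precompact in the $C^\infty$-topology modulo translations. Compactness was known for the scattering phase of one simply connected Dirichlet obstacle, by a theorem of A. Hassell and S. Zelditch. Our main tool is a splitting formula for the relative determinant.

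The second part concerns bounded planar domains with controlled boundary curvature. We prove that their Dirichlet and Neumann determinants tend to zero, at an explicit rate, when the domain pinches.
\end{abstract}

\maketitle

\section{Introduction}

This paper answers two questions on scattering by obstacles in the plane. The first is whether the resonances determine the scattering phase. The second is whether the obstacles with given resonances form a compact family. Both answers are affirmative. The second depends on an upper bound for the determinant of a bounded domain, which is the subject of Section \ref{sec:bound}.

Compactness theorems measure how far the answer to Kac's question \cite{Kac} can be from \lq\lq yes\rq\rq. R. Melrose \cite{Me1} showed that the heat invariants of a planar domain bound all derivatives of the curvature of its boundary. They do not prevent the domain from pinching. B. Osgood, R. Phillips and P. Sarnak (OPS) added the determinant of the Laplacian, and obtained compactness for isospectral closed surfaces \cite{OPS1} and for Dirichlet isospectral planar domains \cite{OPS2}. Melrose later observed that for bounded domains the wave trace also excludes pinching \cite{Me2}. Y.-H. Kim \cite{Kim} treated flat surfaces with boundary, and Y. Jin and Z. Wang \cite{JW} recently used determinants in the Steklov problem. See \cite{DH} for a survey.

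On a non-compact space the resonances take the place of the eigenvalues. For surfaces that are hyperbolic near infinity, compactness theorems are due to C. Aldana \cite{Al} and to D. Borthwick and P. Perry \cite{BP}; see also \cite{AAR}. In these results the metric may change only inside a fixed compact set. For exterior planar domains the closest result is that of A. Hassell and S. Zelditch \cite{HZ}, who prove that simply connected Dirichlet obstacles with the same \emph{scattering phase} form a compact set. In even dimensions the resonances lie on the Riemann surface of the logarithm, and the Hadamard factorization that recovers the phase in odd dimensions is not available; compare \cite{Zw}. T. Christiansen \cite{Ch} overcame this for Schr\"odinger operators by working with entire functions of $\log\lambda$, and we borrow that device.

In the following statements an obstacle may have any finite number of components, and the boundary condition is either Dirichlet or Neumann.

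\medskip
{\bf Theorem \ref{thm:phase}} \textit{If the resonances of two obstacles agree, with multiplicities, outside a finite set, then all their resonances agree, and so do their scattering determinants, relative determinants and relative heat traces.}

\medskip
{\bf Theorem \ref{thm:compact}} \textit{Every family of isoresonant obstacles is precompact in the $C^\infty$-topology modulo translations.}
\medskip

No bound on the position of the components is assumed. To our knowledge Theorem \ref{thm:compact} is new even for isophasal families, as soon as the obstacle is disconnected or the condition is Neumann. As in \cite{OPS2} and \cite{HZ}, the convergence is that of the domains on which the Laplacian acts. We do not exclude that in the limit two boundary arcs touch across the interior of the obstacle.

The strategy comes from \cite{Al}. One cuts along a curve that encloses the perturbation, and a splitting formula of Burghelea--Friedlander--Kappeler type \cite{BFK,Ca} turns the relative determinant into the determinant of a compact surface, times a Dirichlet-to-Neumann term. In \cite{Al} that term is constant by conformal invariance. Here it varies, but it is trapped between its values for two concentric configurations. The main new difficulty is that the components might drift apart. In that case the relative determinant factors in the limit. We rule this out by finding a feature of its low energy expansion that occurs exactly once for each factor.

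The second part, Theorem \ref{thm:bound}, bounds the determinant of a domain with a neck of width $\delta$ by $C\delta^{-C}\exp(-c\delta^{-1/2})$. For the Dirichlet condition we use Brownian loops, in the spirit of \cite{Kac}. The Neumann case follows because the quotient of the two determinants is essentially a conformal invariant. This quotient has been studied by R. Wentworth \cite{We}.

\section{Obstacles, resonances, and relative determinants}\label{sec:prelim}

An \emph{obstacle} $O\subset\R^2$ is a union of $p\geq1$ disjoint closed Jordan domains with smooth boundary. We write $|O|$ for its area, $L$ for its perimeter and $\kappa$ for the curvature of $\partial O$. Let $\Delta_\Omega\geq0$ be the Laplacian on $\Omega=\R^2\setminus O$ with the Dirichlet or the Neumann condition, and let $\Delta_0$ be the Laplacian on $\R^2$. Obstacles that are compared carry the same condition.

The cut-off resolvent $(\Delta_\Omega-\lambda^2)^{-1}$ continues meromorphically from $0<\arg\lambda<\pi$ to the Riemann surface $\Lambda$ of the logarithm \cite{DZ}. Its poles are the resonances, and $m(\lambda)$ denotes their multiplicity. There are none with $0\leq\arg\lambda\leq\pi$. With $\bar\lambda=|\lambda|e^{-i\arg\lambda}$ one has $m(\bar\lambda)=m(e^{i\pi}\lambda)$. The determinant $s(\lambda)$ of the scattering matrix is meromorphic on $\Lambda$. By a theorem of Christiansen and Hislop \cite{CH}, its order at $\lambda$, counted negatively at a pole, is
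\begin{equation}\label{eq:CH}
\ord_\lambda s=m(\bar\lambda)-m(\lambda)=m(e^{i\pi}\lambda)-m(\lambda).
\end{equation}

\begin{definition}
Two obstacles are isoresonant if they have the same function $m$, and isophasal if they have the same function $s$.
\end{definition}

By \eqref{eq:CH}, isophasal obstacles are isoresonant.

\begin{definition}\label{def:compact}
A family of obstacles is precompact in the $C^\infty$-topology modulo translations if every sequence in it has, after translations, a subsequence $O_k$ with the following property. There are diffeomorphisms $F_k:\overline{\Omega}_1\to\overline{\Omega}_k$, equal to the identity outside a fixed compact set, that converge in $C^\infty$ to an immersion.
\end{definition}

The relative heat trace is $\theta(t)=\tr(e^{-t\Delta_\Omega}\oplus0-e^{-t\Delta_0})$. By locality of heat kernels it has a complete expansion as $t\to0$, with the same boundary terms as for a bounded domain:
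\begin{equation}\label{eq:heat}
\theta(t)\sim-\frac{|O|}{4\pi t}\mp\frac{L}{8\sqrt{\pi t}}-\frac p6+\sum_{j\geq1}b_jt^{j/2}.
\end{equation}
The upper sign belongs to the Dirichlet condition. Following W. M\"uller \cite{Mu}, we define for $\mu>0$ the relative determinant
$$D(\mu)=\det(\Delta_\Omega+\mu^2,\Delta_0+\mu^2)=\exp\Big(-\frac{d}{d\tau}\Big|_{\tau=0}\frac1{\Gamma(\tau)}\int_0^\infty\theta(t)e^{-t\mu^2}t^{\tau-1}dt\Big).$$
Throughout, $z=\mu^2$. From \eqref{eq:heat} we get, as $\mu\to\infty$,
\begin{equation}\label{eq:large}
\log D(\mu)=\frac{|O|}{4\pi}\mu^2(2\log\mu-1)\mp\frac L4\mu-\frac p3\log\mu+O(\mu^{-1}).
\end{equation}

The Birman--Krein formula (see \cite{JK,HZ}) states that
$$\theta(t)=t\int_0^\infty e^{-t\lambda^2}\sigma(\lambda)\,2\lambda\,d\lambda,$$
where the scattering phase $\sigma$ is smooth for $\lambda>0$ and $e^{2\pi i\sigma}=s$. Hence $\log D$ is a regularization of $-\int_0^\infty\sigma(\lambda)(\lambda^2+z)^{-1}2\lambda\,d\lambda$. By the Plemelj formula it extends continuously to $|\arg\mu|\leq\pi/2$, $\mu\neq0$, holomorphically in the interior, and
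\begin{equation}\label{eq:jump}
D(i\lambda)=s(\lambda)D(-i\lambda),\qquad\lambda>0.
\end{equation}

Finally, let $U$ be a bounded domain with boundary curvature $|\kappa|\leq\kappa_0$. Parametrize $\partial U$ by arc length as $\gamma(r)$, let $\nu$ be the inner normal, and put $\Psi(r,u)=\gamma(r)+u\nu(r)$. The \emph{collar width} $\delta(U)$ is the largest $\delta\leq1/(2\kappa_0)$ such that $\Psi$ embeds $\partial U\times[0,\delta)$ in $\overline U$. If $\delta(U)<1/(2\kappa_0)$, then $\overline U$ contains a chord of length $2\delta(U)$ that is normal to $\partial U$ at both ends.

\section{Splitting formula}\label{sec:split}

\subsection{Dirichlet-to-Neumann operator of a truncated domain}

Let $B$ be an open disc of radius $R$, let $\Sigma=\partial B$, and let $B'$ be the concentric closed disc of radius $R/2$. Suppose that $O\subset B'$ and put $U=B\setminus O$. Let $\Delta_U$ have the Dirichlet condition on $\Sigma$ and the given condition on $\partial O$. Its zeta determinant $a_O(z)=\det(\Delta_U+z)$ is an entire function of finite order that vanishes exactly on the spectrum of $-\Delta_U$. For $z\geq0$ the Dirichlet-to-Neumann operator on $\Sigma$ is given by
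$$\langle\N_O(z)f,f\rangle=\min\Big\{\int_U|\nabla u|^2+z|u|^2\ :\ u|_\Sigma=f\Big\},$$
where $u$ must vanish on $\partial O$ in the Dirichlet case. The subscript $\emptyset$ refers to the disc without obstacle. Put $T_O=\N_O-\N_\emptyset$.

The function $T_O(z)f$ is the normal derivative of a solution of $(\Delta+z)v=0$ in $B\setminus B'$ that vanishes on $\Sigma$. So $T_O(z)$ is smoothing, and its trace norm tends to zero as $z\to+\infty$. It continues meromorphically to $z\in\mathbb C$ with simple poles. The rank of each residue is at most the order of vanishing of $a_Oa_\emptyset$. Comparing the minimum problems, we have for $z\geq0$
\begin{equation}\label{eq:mono}
0\leq T_O\leq T_{B'}\quad\text{(Dirichlet)},\qquad T_{B'}\leq T_O\leq0\quad\text{(Neumann)}.
\end{equation}

Let $e_k$, $k\in\mathbb Z$, be the orthonormal Fourier basis of $L^2(\Sigma)$. Let $P_0$ and $P_1$ be the projections on $e_0$ and on the span of $e_{\pm1}$. We write $\det_\perp$ for Fredholm determinants on $e_0^\perp$. We have $\N_\emptyset(0)e_k=|k|R^{-1}e_k$ and $\N_\emptyset(z)e_0=(zR/2+O(z^2))e_0$. In the Neumann case $\langle\N_O(z)1,1\rangle=z|U|+O(z^2)$, so that
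\begin{equation}\label{eq:T0}
T_O(0)e_0=0,\qquad\langle T_O'(0)e_0,e_0\rangle=-\frac{|B|-|U|}{2\pi R}.
\end{equation}

Let $G(\mu)$ be the operator on $\Sigma$ whose kernel is the free Green function $(2\pi)^{-1}K_0(\mu|x-y|)$. Its eigenvalues are $RI_k(\mu R)K_k(\mu R)$. Therefore
\begin{equation}\label{eq:G}
G(\mu)=G_0(z)+\log\mu\;G_1(z),\qquad G_1(z)e_k=(-1)^{k+1}RI_k(\mu R)^2e_k .
\end{equation}
Here $G_0$ and $G_1$ are entire families of bounded diagonal operators, and $G_0(0)=\frac12\N_\emptyset(0)^{-1}$ on $e_0^\perp$.

\subsection{Splitting formula for the relative determinant}

We allow several discs. Let $B_1,\dots,B_J$ be discs of radius $R$ with disjoint closures, and suppose that $O$ is a union of obstacles $O^j\subset B_j'$. Put $T=\bigoplus_jT_{O^j}$. Let $\mathbf G(\mu)$ be the operator with kernel $(2\pi)^{-1}K_0(\mu|x-y|)$ on the union of the circles. For a bounded domain $U$, we write $\Delta^D_U$ and $\Delta_U^N$ for the Laplacians with the same condition on all of $\partial U$, and $\det'$ for the determinant without the zero eigenvalue.

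\begin{theorem}\label{thm:split}
For $\mu>0$,
\begin{equation}\label{eq:split}
D(\mu)=\prod_{j=1}^J\frac{a_{O^j}(z)}{a_\emptyset(z)}\cdot\det\big(1+T(z)\mathbf G(\mu)\big).
\end{equation}
For one disc and the Neumann condition we also have
\begin{equation}\label{eq:splitN}
\frac{\det'\Delta_U^N}{\det'\Delta_B^N}=\frac{a_O(0)}{a_\emptyset(0)}\,\frac{|U|}{|B|}\,{\det}_\perp\big(1+T_O(0)\N_\emptyset(0)^{-1}\big).
\end{equation}
\end{theorem}

\begin{proof}
We follow \cite{BFK,Ca,Al}. Let $\mathcal R(z)$ be the sum of the interior and the exterior Dirichlet-to-Neumann operators of the circles in $\Omega$, and let $\mathcal R_0(z)$ be the same operator for $\R^2$. Then $\mathcal R=\mathcal R_0+T$ and $\mathcal R_0^{-1}=\mathbf G$.

Imposing the Dirichlet condition on the circles decreases $(\Delta_\Omega+z)^{-1}$ by $P\mathcal R^{-1}P^*$, where $P$ is the Poisson operator. Since $\partial_z\mathcal R=P^*P$, this difference has trace $\tr(\mathcal R^{-1}\partial_z\mathcal R)$. Subtract the same identity for $\R^2$. The Dirichlet problems outside the discs cancel, and we get
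$$\partial_z\log\Big(D\prod_j\frac{a_\emptyset}{a_{O^j}}\Big)=\tr\big(\mathcal R^{-1}\partial_z\mathcal R-\mathcal R_0^{-1}\partial_z\mathcal R_0\big)=\partial_z\log\det(1+T\mathbf G).$$
Both logarithms tend to zero as $z\to+\infty$. For the first, the heat expansions cancel to all orders by locality. For the second, $T\to0$ in trace norm and $\mathbf G$ is bounded. This proves \eqref{eq:split}.

The same argument with $\Delta_B^N$ in place of $\Delta_0$ gives
$$\frac{\det(\Delta_U^N+z)}{\det(\Delta_B^N+z)}=\frac{a_O(z)}{a_\emptyset(z)}\det\big(1+T_O(z)\N_\emptyset(z)^{-1}\big).$$
Let $z\to0$. The zero eigenvalues on the left cancel. By \eqref{eq:T0}, the operator in the last determinant has a limit that is block triangular for $\mathbb Ce_0\oplus e_0^\perp$. Its entry on $e_0$ is $1-(|B|-|U|)/(\pi R^2)=|U|/|B|$.
\end{proof}

\subsection{Behavior at low energy and on other sheets}

Call a compact flat surface $U$ \emph{admissible} if $|U|<|B|$ and its metric is a $C^\infty$ limit of pull-backs of domains $B\setminus O$, by diffeomorphisms that are the identity near $\Sigma$. The domains $B\setminus O$ themselves are admissible. The objects $a$ and $T$ are defined for admissible $U$, and \eqref{eq:mono} and \eqref{eq:T0} hold for them. Put
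$$d_U(\mu)=\frac{a(z)}{a_\emptyset(z)}\det\big(1+T(z)G(\mu)\big).$$
Thus $d_U=D$ when $U=B\setminus O$. Related low energy expansions for Dirichlet obstacles are in \cite{HZ,CD}.

\begin{lemma}\label{lem:low}
Let $U$ be admissible and let $\mu\to0^+$.
\begin{enumerate}
\item In the Dirichlet case, $d_U(\mu)=\alpha-\beta\log\mu+O(\mu^{3/2})$ with $\beta>0$.
\item In the Neumann case, $d_U(\mu)=H(\mu^2,\mu^2\log\mu)$, where $H$ is holomorphic near $(0,0)$ and $H(0,0)>0$. The function $H(0,X)$ is a polynomial with exactly one negative root, counted with multiplicity.
\end{enumerate}
\end{lemma}

\begin{proof}
The factor $a/a_\emptyset$ is holomorphic and positive at $z=0$, so it can be ignored. By \eqref{eq:G},
$$G_1(z)=-R\big(1+O(z)\big)P_0+\tfrac14R^3zP_1+O(z^2).$$

(1) In trace norm, $TG=T(0)G_0(0)-R\log\mu\,T(0)P_0+O(\mu^2\log\mu)$. A determinant is an affine function of a rank one perturbation. This gives the expansion, with error $O(\mu^2\log^2\mu)$. Since $T\geq0$ and $G>0$ is diagonal,
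$$\det(1+TG)\geq\tr(TG)\geq RI_0(\mu R)K_0(\mu R)\langle T(z)e_0,e_0\rangle.$$
The harmonic function equal to $1$ on $\Sigma$ and to $0$ on the rest of $\partial U$ has positive energy, so $\langle T(0)e_0,e_0\rangle>0$. Hence the determinant is unbounded and $\beta>0$.

(2) By \eqref{eq:T0}, $TG_1=zE(z)$ with $E$ holomorphic and $E(0)=-RT'(0)P_0+\frac14R^3T(0)P_1$. We take $H(z,X)=\det(1+TG_0+XE)$. As $E(0)$ has finite rank, $H(0,X)$ is a polynomial. Since $P_0T(0)=0$, the operator is block triangular at $z=0$, and
$$H(0,X)=\Big(1+\frac{|B|-|U|}{2\pi}X\Big)\,{\det}_\perp\Big(1+T(0)\big(\tfrac12\N_\emptyset(0)^{-1}+\tfrac14R^3XP_1\big)\Big).$$
The first factor has one negative root. Put $A=(-T(0))^{1/2}$, so that $A^2\leq\N_\emptyset(0)$. The second factor is the determinant of
$$1-\tfrac12A\N_\emptyset(0)^{-1}A-\tfrac14R^3XAP_1A .$$
For $X\leq0$ this operator is at least $\frac12$, so its determinant is positive.
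\end{proof}

Formulas \eqref{eq:G} and \eqref{eq:split}, for one large disc, continue $D$ to a meromorphic function of $w=\log\mu\in\mathbb C$. Put $\Phi=a_\emptyset^2D=a_Oa_\emptyset\det(1+T_OG)$.

\begin{lemma}\label{lem:growth}
The function $\Phi$ is entire in $w$. There are constants $A,C$ such that $\log|\Phi|\leq Ce^{C|w|}$ for all $w$, and $\log|\Phi|\leq C|w|^{1/2}$ for $\Re w\leq-A$.
\end{lemma}

\begin{proof}
The order of a pole of $\det(1+T_OG)$ is at most the rank of the residue of $T_O$. So $\Phi$ is entire.

For trace class operators with singular values $s_n$, the inequalities of Weyl and Ky Fan give
\begin{equation}\label{eq:fan}
\log|\det(1+A_1+A_2)|\leq2\|A_1\|_1+2\sum_n\log(1+s_n(A_2)).
\end{equation}
Since $|I_k(x)|\leq2^{-|k|}e^{2|x|}$, we have $s_n(G_1(z))\leq Ce^{4R|\mu|}2^{-n}$. Choose $A>1$ so large that $T_O$ and $G_0$ are bounded for $\Re w\leq-A$. There we apply \eqref{eq:fan} with $A_1=T_OG_0$ and $A_2=wT_OG_1$, and obtain $\log|\Phi|\leq C\log^2(2+|w|)$.

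Let $\Re w\geq-A$. Write $\mu=e^{i\pi j}\mu_0$ with $|\arg\mu_0|\leq\pi/2$ and $|j|\leq|w|+1$. Then $G(\mu)=G(\mu_0)+i\pi jG_1(z)$. The operator $G(\mu_0)$ is uniformly bounded, because $|K_0(x)|\leq C(1+\log^+|x|^{-1})$ for $\Re x\geq0$.

Remove from the $z$-plane the discs $|z+\lambda|<\varepsilon\lambda^{-2}$, where $\lambda$ runs over the eigenvalues of $\Delta_U$ and $\Delta_B^D$. Outside these discs both resolvents are polynomially bounded, and by elliptic regularity so is $\|T_O(z)\|_1$. Then \eqref{eq:fan} gives $\log|\Phi|\leq Ce^{C|w|}$. By Weyl's law the radii have a finite sum. For small $\varepsilon$ the components of the union of the discs therefore lift to sets of uniformly bounded diameter in the $w$-plane. The maximum principle extends the bound to them.
\end{proof}

\section{Compactness}\label{sec:compact}

We first show that the relative determinant is an invariant of the resonances.

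\begin{theorem}\label{thm:phase}
If two obstacles satisfy $m_1=m_2$ outside a finite subset of $\Lambda$, then $m_1=m_2$, $s_1=s_2$, $D_1=D_2$ and $\theta_1=\theta_2$.
\end{theorem}

\begin{proof}
For one obstacle, let $n(\lambda)$ be the order of $D$ at $\mu=e^{-i\pi/2}\lambda$. The identity \eqref{eq:jump} continues to $\Lambda$ and gives $\ord_\lambda s=n(e^{i\pi}\lambda)-n(\lambda)$. By \eqref{eq:CH}, $n-m$ is invariant under $\lambda\mapsto e^{i\pi}\lambda$. It vanishes for $0\leq\arg\lambda\leq\pi$. Hence $n=m$.

Using one disc for both obstacles, we can now write
$$D_1/D_2=\Phi_1/\Phi_2=r(w)e^{g(w)}$$
with $r$ rational and $g$ entire. By Lemma \ref{lem:growth}, the Nevanlinna characteristic of $e^g$ on $|w|\leq\rho$ is $O(e^{C\rho})$. By the Borel--Carath\'eodory inequality, $g$ has exponential type.

The same lemma shows that $\Phi_i\exp(-C'(-w)^{1/2})$ is bounded for $\Re w<-A$ if $C'$ is large. In this half-plane $e^g$ is thus a zero-free quotient of bounded holomorphic functions, so $\Re g$ is a difference of two positive harmonic functions. Their Poisson representations give
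\begin{equation}\label{eq:poisson}
\int_{\R}\frac{|\Re g(-A-1+iy)|}{1+y^2}\,dy<\infty,
\end{equation}
and $|\Re g|\leq C(1+|w|)^2$ for $\Re w\leq-A-1$. The gradient estimate for harmonic functions then gives $|g|\leq C(1+|w|)^3$ for $\Re w\leq-A-2$.

By \eqref{eq:large} there are real constants $c_0,c_1,c_2$ such that, as $w\to+\infty$,
$$\log(D_1/D_2)=Q(w)+O(e^{-w}),\qquad Q(w)=c_0(2w-1)e^{2w}+c_1e^w+c_2w .$$
The function $h=g-Q$ has exponential type and is $O(|w|^3)$ for $\Re w\leq-A-2$. On the positive real axis it equals $-\log r(w)+O(e^{-w})=O(\log w)$. Apply the Phragm\'en--Lindel\"of principle in the two quadrants into which the real axis divides $\Re w\geq-A-2$. It shows that $h$ is a polynomial, and hence a constant. Then $\log r$ is constant up to $O(e^{-w})$, so $r$ is constant. We conclude that $D_1/D_2=e^Q$.

On a vertical line, $\Re Q=-2c_0e^{2\Re w}y\sin2y+O(1)$, where $y$ is the imaginary part of $w$. By \eqref{eq:poisson}, $c_0=0$. Thus $D_1/D_2=\mu^{c_2}e^{c_1\mu}$.

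By Lemma \ref{lem:low}, $D_i=p_i(\log\mu)+O(\mu^{3/2})$ as $\mu\to0$, where $p_1$ and $p_2$ are non-zero polynomials of the same degree. So $D_1/D_2$ has a finite non-zero limit, and $c_2=0$. Then the rational function $p_1/p_2$ is $1+O(e^w)$ as $w\to-\infty$, so $p_1=p_2$. This leaves $e^{c_1\mu}=1+O(\mu^{3/2})$, whence $c_1=0$.

We have proved that $D_1=D_2$. This gives $m_1=m_2$, and $s_1=s_2$ by \eqref{eq:jump}. Finally, $\partial_z^3\log D$ is the Laplace transform of $t^2\theta(t)$, so $\theta_1=\theta_2$.
\end{proof}

We now come to the main result.

\begin{theorem}\label{thm:compact}
Every family of isoresonant obstacles, with the Dirichlet or with the Neumann condition, is precompact in the $C^\infty$-topology modulo translations.
\end{theorem}

The proof uses Lemmas \ref{lem:curv} and \ref{lem:collar}, which are proved after it.

\begin{proof}
Let $O_k$ be a sequence in the family. By Theorem \ref{thm:phase}, the functions $D$ and $\theta$ do not depend on $k$. By \eqref{eq:heat}, neither do $p$ and $L$. By Lemma \ref{lem:curv}, all derivatives of the curvature are uniformly bounded and the lengths of the components are bounded below.

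Pass to a subsequence in which the distance between any two components either stays bounded or tends to infinity. This divides $O_k$ into clusters $O_k^1,\dots,O_k^J$. For a fixed $R$ we have $O_k^j\subset B_{k,j}'$, where the $B_{k,j}$ are disjoint discs of radius $R$ whose mutual distances tend to infinity. Translate each of them to a fixed disc $B$, and put $U_{k,j}=B\setminus O_k^j$. By Lemma \ref{lem:collar}, the collar widths $\delta(U_{k,j})$ are bounded below.

Fix $j$. After passing to a further subsequence, the constant speed parametrizations $\gamma_k$ of $\partial O_k^j$ converge in $C^\infty$. Take $k_0$ large and a cut-off function $\chi(u)$ that equals $1$ near $u=0$ and is supported in the uniform collar. For $k\geq k_0$, define $F_k$ on $\overline U_{k_0,j}$ by
$$F_k(x)=x+\chi(u)\big(\gamma_k(r)-\gamma_{k_0}(r)\big)$$
in the collar coordinates $(r,u)$ of the inner boundary, and by $F_k(x)=x$ elsewhere. The differentials $dF_k$ are uniformly close to the identity, and $F_k$ maps the boundary diffeomorphically onto $\partial U_{k,j}$. Counting preimages by winding numbers shows that $F_k$ is a diffeomorphism onto $\overline U_{k,j}$. The maps $F_k$ converge smoothly to an immersion. Let $U_j$ be the flat surface defined by the limit metric. A Jordan domain with $|\kappa|\leq\kappa_0$ contains a disc of radius $1/\kappa_0$ \cite{PI}. So $|U_j|<|B|$, and $U_j$ is admissible.

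It remains to prove that $J=1$, since then the $F_k$, extended by the identity, satisfy Definition \ref{def:compact}. Fix $\mu>0$ and let $k\to\infty$ in \eqref{eq:split}. The determinants $a_{O_k^j}(z)$ converge, and the operators $T_{O_k^j}(z)$ converge in trace norm, because the metrics converge smoothly and are fixed near $\Sigma$. The off-diagonal blocks of $\mathbf G(\mu)$ tend to zero in norm. Therefore
\begin{equation}\label{eq:product}
D(\mu)=\prod_{j=1}^Jd_{U_j}(\mu),\qquad\mu>0 .
\end{equation}
Lemma \ref{lem:low} applies to each factor. It also applies to $D$ itself, since $D$ is the determinant of a single obstacle inside one large disc.

In the Dirichlet case the two sides of \eqref{eq:product} grow like $|\log\mu|$ and $|\log\mu|^J$ as $\mu\to0$. So $J=1$.

In the Neumann case, $H(0,X)$ is determined by the function $H(\mu^2,\mu^2\log\mu)$. Indeed, its $n$-th coefficient is the coefficient of $\mu^{2n}\log^n\mu$ in the asymptotic expansion of that function. Hence \eqref{eq:product} gives $H(0,X)=\prod_jH_j(0,X)$. The left side has one negative root and the right side has $J$. Again $J=1$.
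\end{proof}

\begin{lemma}\label{lem:curv}
The coefficients in \eqref{eq:heat} bound all derivatives of $\kappa$ from above, and the length of each component of $\partial O$ from below.
\end{lemma}

\begin{proof}
This is Melrose's argument \cite{Me1}. We include it in order to check the leading coefficients for both boundary conditions.

The coefficient $b_{2l+1}$, $l\geq0$, is the integral of a universal polynomial of weight $2l+2$ in the derivatives $\kappa^{(i)}$, where $\kappa^{(i)}$ has weight $i+1$. After integration by parts it equals $c_l\int(\kappa^{(l)})^2$ plus integrals of monomials with $d\geq3$ factors, all of order less than $l$.

Suppose that $c_l\neq0$ for all $l$. Then $b_1$ determines $\int\kappa^2$. A closed curve of length $\ell$ has $\int\kappa^2\geq4\pi^2/\ell$, which bounds the lengths below. For $l\geq1$, the Gagliardo--Nirenberg inequalities and the $L^2$ bound estimate each monomial by $C(1+\|\kappa\|_{H^l})^{(2l+1-d/2)/l}$. The exponent is less than $2$, so $\|\kappa\|_{H^l}$ is bounded.

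To compute $c_l$, cut the flat cylinder $(\R/2\pi\mathbb Z)\times\R$ along $y=\varepsilon f(x)$, where $f=\cos qx$ and $q$ is a positive integer. Impose the boundary condition on both sides. The coefficient of $t^{l+1/2}$ in the change of the heat trace is $2\pi c_lq^{2l+4}\varepsilon^2+O(\varepsilon^3)$.

Let $V$ be the operator on $L^2(dx)$ whose kernel is the Green function of $\Delta+z$ restricted to the curve. As in the proof of Theorem \ref{thm:split}, the trace of the change of the resolvent is $\tr(V^{-1}\partial_zV)$ for the Dirichlet condition. For the Neumann condition it is $\tr(W^{-1}\partial_zW)$, where $W$ is the energy form of the double layer potential. By Maue's formula,
$$W=\partial_x^*V\partial_x+z(V+\varepsilon^2f'Vf').$$
Let $\omega$ be the Fourier multiplier $\omega(\xi)=(\xi^2+z)^{1/2}$. Expanding the kernel gives $V=(2\omega)^{-1}+\frac14\varepsilon^2[f,[f,\omega]]+O(\varepsilon^4)$. Put $\omega_+(\xi)=\omega(\xi+q)$. Taking diagonal entries and summing by parts, we find that the coefficient of $\varepsilon^2$ in the two traces is
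$$\sum_{\xi\in\mathbb Z}\partial_z\Big(\frac14(\omega_+-\omega)^2+\eta\,\frac{zq^2}{2\omega\omega_+}\Big),$$
with $\eta=0$ for Dirichlet and $\eta=1$ for Neumann. As $z\to\infty$ the sum equals the integral up to $O(z^{-\infty})$. By Taylor's formula and integration by parts, the coefficient of $q^{2j}$, for $j=l+2$, is
$$\frac{(-1)^{j+1}}2\,\partial_z\Big(\frac1{(2j)!}\int_\R(\partial_\xi^j\omega)^2d\xi+\frac{\eta z}{(2j-2)!}\int_\R(\partial_\xi^{j-1}\omega^{-1})^2d\xi\Big).$$
The bracket is a positive multiple of $z^{3/2-j}$. So this coefficient is a non-zero multiple of $z^{-l-3/2}$. It equals $2\pi c_l\Gamma(l+\frac32)z^{-l-3/2}$, and therefore $c_l\neq0$.
\end{proof}

\begin{lemma}\label{lem:collar}
The collar widths of the domains $U_{k,j}$ in the proof of Theorem \ref{thm:compact} are bounded below.
\end{lemma}

\begin{proof}
Constants in this proof do not depend on $k$. By Theorem \ref{thm:bound} below, $\det(\Delta^D_{U_{k,j}}+1)$ and $\det'\Delta^N_{U_{k,j}}/|U_{k,j}|$ are bounded above, and they tend to zero if $\delta(U_{k,j})$ does. It therefore suffices to bound the product over $j$ of one of these quantities from below.

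Consider the Dirichlet case and take $\mu=1$. The exterior Dirichlet-to-Neumann operator is non-negative, so $\mathbf G=\mathcal R_0^{-1}\leq\bigoplus_j\N_\emptyset^{-1}$. By \eqref{eq:mono},
$$\det(1+T\mathbf G)\leq\exp\tr(T\mathbf G)\leq\exp\big(J\tr(T_{B'}\N_\emptyset^{-1})\big).$$
Since $D(1)$ is fixed, \eqref{eq:split} bounds $\prod_ja_{O_k^j}(1)=\prod_j\det(\Delta^D_{U_{k,j}}+1)$ from below.

In the Neumann case $T\leq0$ and $\mathcal R_0+T>0$, so $0<\det(1+T\mathbf G)\leq1$. Thus $\prod_ja_{O_k^j}(z)\geq a_\emptyset(z)^JD(\mu)$ for all $\mu>0$. Let $\mu\to0$. By Lemma \ref{lem:low}, $D$ has a positive limit, so $\prod_ja_{O_k^j}(0)\geq c>0$. By \eqref{eq:mono}, the last factor in \eqref{eq:splitN} is at least its value for the obstacle $B'$, which is $\prod_{n\neq0}\tanh(|n|\log2)>0$. Hence $\det'\Delta^N_{U_{k,j}}/|U_{k,j}|\geq c\,a_{O_k^j}(0)$. Taking the product over $j$ finishes the proof.
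\end{proof}

\section{Boundedness of the determinant on planar domains with controlled curvature}\label{sec:bound}

This section is independent of Sections \ref{sec:split} and \ref{sec:compact}. Let $\mathcal U$ be a family of smooth, bounded, connected planar domains. Assume that the perimeter, and each derivative of the boundary curvature, is uniformly bounded on $\mathcal U$. Then the area and the number of boundary curves are bounded too. We take the bound $\kappa_0$ for the curvature to be at least $1$. All constants below depend only on these bounds.

\begin{theorem}\label{thm:bound}
There are $c,C>0$ such that, for $U\in\mathcal U$, $\delta=\delta(U)$ and $0\leq z\leq1$,
$$\det(\Delta^D_U+z)\leq C\delta^{-C}e^{-c\delta^{-1/2}},\qquad\frac{\det'\Delta_U^N}{|U|}\leq C\delta^{-C}e^{-c\delta^{-1/2}}.$$
\end{theorem}

We need a lower bound for the Dirichlet heat trace $Z(t)$, and a comparison of the two determinants. Let $L$ now denote the perimeter of $U$, and put
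$$\varrho(t)=Z(t)-\frac{|U|}{4\pi t}+\frac L{8\sqrt{\pi t}}-\frac{\chi(U)}6 .$$

\begin{lemma}\label{lem:loops}
There are $c,C,t_0>0$ such that:
\begin{enumerate}
\item $|\varrho(t)|\leq C\delta^{-3}\sqrt t$ for $t\leq\delta^2$;
\item $\varrho(t)\geq-C$ for $t\leq1$;
\item $\varrho(t)\geq ct^{-1/4}-C$ for $100\,\delta^2\leq t\leq t_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The dilated domain $\delta^{-1}U$ has a collar of width $1$, and all derivatives of its curvature are uniformly bounded. Its local heat expansion is therefore uniform. Its area and perimeter are $O(\delta^{-2})$, so the remainder at time $t/\delta^2\leq1$ is $O(\delta^{-2}(t/\delta^2)^{1/2})$.

(2) Let $b$ be the range of a Brownian loop of duration $t$ based at $0$, with generator $-\Delta$. Then
$$4\pi t\,Z(t)=|U|-\mathbb E|Y_b|,\qquad Y_b=\{x\in U:\ x+b\not\subset U\}.$$
Put $d=\max_{y\in b}|y|$ and $h(r)=\max_{y\in b}(-y\cdot\nu(r))$. Then $\mathbb Ed^2=O(t)$. The reflection principle for the Brownian bridge gives $\mathbb Eh(r)=\frac12\sqrt{\pi t}$. So it suffices to prove that
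\begin{equation}\label{eq:layer}
|Y_b|\leq\int_{\partial U}h(r)\,dr+Cd^2 .
\end{equation}
This is trivial when $d$ exceeds a small constant. Otherwise, let $x\in Y_b$ and choose $y\in b$ with $x+y\notin U$. Let $x+\tau y=\gamma(r_1)$ be the \emph{first} point where the segment from $x$ to $x+y$ meets $\partial U$. Then $y\cdot\nu(r_1)\leq0$. Project $x$ on the boundary arc through $\gamma(r_1)$. This gives $x=\Psi(r,u)$ with $|r-r_1|\leq3d$ and $u=-\tau y\cdot\nu(r_1)+O(d^2)$. Since $h$ is Lipschitz with constant $\kappa_0d$, the pair $(r,u)$ belongs to
$$\mathcal S=\{(r,u):\ -Cd^2\leq u\leq h(r)+Cd^2\}.$$
Thus $Y_b\subset\Psi(\mathcal S)$. The Jacobian of $\Psi$ on $\mathcal S$ is $1+O(d)$, and \eqref{eq:layer} follows.

(3) If $t_0$ is small, then $\delta<1/(2\kappa_0)$, so there is a chord of length $2\delta$ normal to $\partial U$ at both ends. Choose coordinates in which it runs vertically from $\gamma(r_0)=(0,0)$ to $(0,2\delta)$. Over a fixed interval around $0$, the boundary arcs through its ends are graphs of functions
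$$f_1(x_1)=O(x_1^2),\qquad f_2(x_1)=2\delta+O(x_1^2).$$
The arcs are disjoint, because their inner normals are nearly opposite. Hence $f_1<f_2$.

Consider the loops with $d\leq4\sqrt t$ and $h(r_0)\geq\sqrt t$. By scaling, their probability is a positive constant. Put
$$\mathcal Q=\big\{(r,u):\ |r-r_0|\leq\varepsilon t^{1/4},\ \tfrac12\sqrt t\leq u\leq\tfrac34\sqrt t\big\}.$$
We have $2\delta\leq\sqrt t/5$. So if $\varepsilon$ and $t_0$ are small, then $\mathcal Q\subset\mathcal S$ for these loops, and $\Psi(\mathcal Q)$ lies strictly above the graph of $f_2$.

Suppose that the pair $(r,u)$ assigned above to some $x\in Y_b$ were in $\mathcal Q$. Then $x$ would lie above the graph of $f_2$, while $\gamma(r_1)$ would lie on the graph of $f_1$. The segment between them would cross the graph of $f_2$ before reaching $\gamma(r_1)$, contrary to the choice of $r_1$. Thus $Y_b\subset\Psi(\mathcal S\setminus\mathcal Q)$. For these loops \eqref{eq:layer} improves by $ct^{3/4}$, which gives (3).
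\end{proof}

Let $\omega_i$ be the harmonic function on $U$ that equals $1$ on the $i$-th inner boundary curve and $0$ on the rest of $\partial U$. The capacity matrix is $\mathsf C_{ij}=\int_U\nabla\omega_i\cdot\nabla\omega_j$. It is conformally invariant.

\begin{proposition}\label{prop:torsion}
We have $\det'\Delta_U^N=c_\chi\,|U|\,\det\mathsf C\,\det\Delta_U^D$, where $c_\chi>0$ depends only on $\chi(U)$.
\end{proposition}

\begin{proof}
We use the Cheeger--M\"uller theorem for manifolds with boundary \cite{Lu,BM}, with absolute boundary conditions. On a compact oriented surface the Laplacians in degrees $0$ and $2$ are $\Delta^N$ and $\Delta^D$, and the non-zero spectrum in degree $1$ is the union of theirs. The theorem then reads
$$\frac{\det'\Delta^N_U}{\det\Delta_U^D}=c\,\exp\Big(c'\int_{\partial U}\kappa\Big)\frac{|U|}{\det\mathsf G}.$$
Here $c$ depends only on the topology and $c'$ is universal. The matrix $\mathsf G$ is the $L^2$ Gram matrix of the absolute harmonic $1$-forms that represent a basis of $H^1(U,\mathbb Z)$.

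For a flat domain $\int\kappa=2\pi\chi(U)$. The forms $*d\omega_i$ are a basis of the absolute harmonic $1$-forms. Their Gram matrix is $\mathsf C$, and their matrix of periods around the inner curves is $\pm\mathsf C$. So we may take $\mathsf G=\mathsf C^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
The three explicit terms of $Z(t)$ have bounded coefficients. By the definition of the determinant, uniformly for $0\leq z\leq1$,
$$\log\det(\Delta_U^D+z)=-\int_0^1e^{-tz}\varrho(t)\frac{dt}t-\int_1^\infty e^{-tz}Z(t)\frac{dt}t+O(1).$$
The second integral is positive. In the first one we use Lemma \ref{lem:loops}(1) for $t\leq\delta^6$, and Lemma \ref{lem:loops}(2) for the remaining $t$. If $200\,\delta^2\leq t_0$, we use Lemma \ref{lem:loops}(3) instead on $[100\,\delta^2,200\,\delta^2]$. The result is
$$\log\det(\Delta_U^D+z)\leq C+C\log(1/\delta)-c\delta^{-1/2}.$$
When $200\,\delta^2>t_0$ the last term is absorbed in the constant. This is the first estimate.

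Compare $\omega_i$ with the function that equals $1-u/\delta$ on the collar of the $i$-th curve and vanishes elsewhere. The Dirichlet principle gives $\mathsf C_{ii}\leq C/\delta$. By Hadamard's inequality, $\det\mathsf C\leq C\delta^{-C}$. The second estimate now follows from Proposition \ref{prop:torsion}.
\end{proof}

\end{document}
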